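# A short proof that the soliton is the blow-up profile for the critical generalized KdV equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martel and Merle proved that every $H^1$ blow-up solution of the mass-critical generalized KdV equation, with mass close to that of the ground state $Q$, converges weakly to $\pm Q$ after rescaling and translation. We give a short direct proof. We show that the local norm of the remainder is square integrable in rescaled time, by combining Kato's weighted $L^2$ identity with an elementary estimate for a linear ordinary differential equation. The same bound gives quantitative forms of the Martel–Merle lower bound on the blow-up rate and of Merle's blow-up theorem for negative energy.

## 1. Introduction

We consider real-valued solutions of
$$u_t+(u_{xx}+u^5)_x=0,\qquad u(0)=u_0\in H^1(\mathbb R). \tag{1}$$
The energy is $E(v)=\frac12\int v_x^2-\frac16\int v^6$. The ground state
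$$Q(y)=3^{1/4}\operatorname{sech}^{1/2}(2y)$$
satisfies $Q''+Q^5=Q$ and $E(Q)=0$. A solution *blows up* at $T\in(0,\infty]$ if $\|u_x(t)\|_2\to\infty$ as $t\uparrow T$.

We give a new proof of the main theorem of [MM02].

**Theorem 1 (Martel–Merle).** *There is $\alpha_0>0$ with the following property. Suppose that $\int u_0^2<\int Q^2+\alpha_0$ and that the solution $u$ of (1) blows up at a finite or infinite time $T$. Then there are functions $\lambda(t)>0$ and $\sigma(t)\in\mathbb R$ on $[0,T)$ such that, for one choice of sign,*
$$\pm\lambda(t)^{1/2}\,u\big(t,\lambda(t)\,\cdot+\sigma(t)\big)\rightharpoonup Q\quad\text{weakly in }H^1\text{ as }t\uparrow T.$$

### Previous results

The proof in [MM02] is by contradiction. It constructs a limiting solution using weak continuity of the flow. It then proves one-sided exponential decay of that solution by almost monotonicity of the mass, and treats two cases.

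- If the limiting solution focuses, it is excluded by an $L^1$-type identity and a virial estimate. The virial estimate rests on a delicate coercivity result from [MM00].
- If it does not focus, it is excluded by the asymptotic stability theorem of [MM00], which rests on a nonlinear Liouville theorem.

A further argument passes from a sequence of times to all times.

The Liouville and asymptotic stability theorems were simplified in [Ma06, MM08]. They concern solutions whose scale stays close to a constant, so they do not give Theorem 1. Martel, Merle and Raphaël [MMR] gave a direct and much finer analysis, but for data $Q+\varepsilon_0$ with $\int_{y>0}y^{10}\varepsilon_0^2<1$, and again using the coercivity result of [MM00]. Outside that class many other blow-up regimes occur; see the recent account in [MP]. For general $H^1$ data I know of no proof of Theorem 1 other than that of [MM02], with the simplifications just mentioned.

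### What is new

Set $\Lambda f=\frac12f+yf'$, and let $\mathcal N$ be the complex span of $\Lambda Q$ and $Q'$. Orthogonality always refers to $L^2$. Given a solution $u\in C([t_0,T),H^1)$ and $C^1$ functions $\lambda>0$ and $\sigma$ on $[t_0,T)$, define
$$\varepsilon(t,y)=\lambda^{1/2}u(t,\lambda y+\sigma)-Q(y),\qquad s=\int_{t_0}^t\frac{dt'}{\lambda^3(t')},\qquad a=\frac{\lambda_s}{\lambda},\qquad b=\frac{\sigma_s}{\lambda}-1. \tag{2}$$
The rescaled time $s$ ranges over an interval $[0,S)$. We regard all these quantities as functions of either $t$ or $s$.

**Theorem 2 (integrated local decay).** *There are $\delta_0,C>0$ such that, if $0<\delta\le\delta_0$ and*
$$\varepsilon(t)\perp\mathcal N,\qquad \|\varepsilon(t)\|_{H^1}\le\delta\qquad\text{for all }t\in[t_0,T), \tag{3}$$
*then*
$$\int_0^S\Big(\int(\varepsilon_y^2+\varepsilon^2)\,e^{-|y|/2}\,dy+a^2+b^2\Big)\,ds\le C\delta^2 .$$

Nothing is assumed about the behaviour of $\lambda$, the sign of the energy, or the spatial decay of $u$. Theorem 1 follows in a few lines from Theorem 2 and the standard modulation lemma, which we also prove. The argument needs no limiting solution of (1), no nonlinear Liouville theorem, no exponential decay of solutions, no $L^1$ identity, and no coercivity result for the virial form or the linearized energy.

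We also obtain the following.

**Corollary 3.** *Let $\int u_0^2<\int Q^2+\alpha_0$, and let $[0,T)$ be the maximal interval of existence of $u$.*

*(a) If $T<\infty$, then $(T-t)^{1/3}\|u_x(t)\|_2\to\infty$ as $t\uparrow T$, and*
$$\int_0^T\frac{dt}{(T-t)^2\,\|u_x(t)\|_2^3}<\infty .$$

*(b) If $E(u_0)<0$, then $u$ blows up at $T\le\infty$, and*
$$\int_0^T\frac{dt}{\|u_x(t)\|_2}<\infty.$$

The limit in (a) is the second theorem of [MM02], and the blow-up statement in (b) is Merle's theorem [Me]. I have not found Theorem 2 or the two integral bounds in the literature. The bound in (a) excludes, for example, any estimate $\|u_x(t)\|_2^3\le C|\log(T-t)|/(T-t)$ near $T$.

### Results used without proof

Besides textbook analysis, we use two classical facts.

**(F1)** [KPV] For $u_0\in H^1$, equation (1) has a maximal solution $u\in C([0,T),H^1)$. It conserves $\int u^2$ and $E(u)$. If $T<\infty$, then $\|u_x(t)\|_2\to\infty$ as $t\uparrow T$.

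**(F2)** [W] Every real $v\in H^1$ satisfies the sharp Gagliardo–Nirenberg inequality
$$E(v)\ge\frac12\Big(1-\frac{\|v\|_2^4}{\|Q\|_2^4}\Big)\|v'\|_2^2 .$$
If $0<\|v\|_2\le\|Q\|_2$ and $E(v)=0$, then $v=\pm\lambda^{1/2}Q(\lambda\cdot+\sigma)$ for some $\lambda>0$ and $\sigma\in\mathbb R$.

### Sources of the ideas

The identity in Lemma 4 is due to Martel [Ma06]; see also [MM08, §3.1]. The weighted $L^2$ identity is Kato's [K], and we estimate its scaling term as in [MM02, Appendix A]. Integrated local decay was used for subcritical powers in [MM05]. The scheme of a large-scale virial estimate followed by a separate bound on its local error comes from [KMM].

Cuccagna and Maeda [CM] obtain such a bound by Fourier transform in time, for powers $1<p<5$. They use Jost functions, and a spectral projection that degenerates at $p=5$. We replace that analysis by Lemma 5, a weaker estimate that suffices. Its proof is a compactness argument of the kind familiar from the limiting absorption principle. Section 4 is standard (compare [Me, MM02]) and is included for completeness.

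### Notation

We write $(f,g)=\int fg$ and $L=-\partial_y^2+1-5Q^4$. The function $Q$ and all its derivatives are $O(e^{-|y|})$. Differentiating the equation for $Q$ with respect to translation and scaling gives
$$LQ'=0,\qquad L\Lambda Q=-2Q .$$
The functions $Q$, $Q'$ and $\Lambda Q$ are pairwise orthogonal.

For $A\ge4$ put $\zeta_A(y)=\operatorname{sech}(y/A)$ and
$$\|f\|_{\rm loc}^2=\int|f|^2e^{-|y|},\qquad \|f\|_{[A]}^2=\int\big(|f'|^2+|f|^2\big)\zeta_A^2 .$$
Since $\zeta_A\ge e^{-|y|/4}$, we have $\|f\|_{\rm loc}\le\|f\|_{[A]}\le\|f\|_{H^1}$.

## 2. A linear estimate

In this section functions are complex-valued, and equations hold in the sense of distributions.

**Lemma 4.** *Let $f\in H^1(\mathbb R)$, $\omega\in\mathbb R$ and $p,q\in\mathbb C$ satisfy*
$$i\omega f=(Lf)'+p\Lambda Q+qQ' . \tag{4}$$
*Then $f\in\mathcal N$.*

*Proof.* Solving (4) for $f'''$ and iterating shows that $f\in H^k$ for all $k$. The function $v=Lf$ satisfies
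$$i\omega v=L(v')-2pQ,\qquad (v,Q')=0 .$$
Let $\mu=-Q'/Q=\tanh 2y$. Multiply the equation for $v$ by $\mu\bar v$, integrate, and take real parts. The left side contributes nothing. Neither does the last term, since $\mu Q=-Q'$. Integrating by parts,
$$0=-2\operatorname{Re}\int\mu\bar v\,L(v')=3\int\mu'|v'|^2+\int\big(\mu-5Q^4\mu-\mu''\big)'\,|v|^2 .$$
From $\mu'=2(1-\mu^2)=\frac23Q^4$ and $\mu''=-4\mu\mu'$ we get
$$\mu-5Q^4\mu-\mu''=\mu-\tfrac72\mu\mu'=\mu^3-3\mu\mu' .$$
One more integration by parts therefore gives
$$0=3\int\mu'\,|v'+\mu v|^2 .$$
Since $\mu'>0$, we have $v'+\mu v=0$, that is, $v=cQ$ for a constant $c$.

Thus $w=f+\frac c2\Lambda Q$ solves $Lw=0$. The Wronskian of $w$ and $Q'$ is constant and tends to zero at infinity. Hence $w$ is a multiple of $Q'$, and $f\in\mathcal N$. ∎

**Lemma 5.** *For every $\eta>0$ there is $A\ge4$ with the following property. Suppose that $f\in H^1(\mathbb R)$, $f\perp\mathcal N$, $\omega\in\mathbb R$, $p,q\in\mathbb C$ and $h\in L^2(-A,A)$ satisfy*
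$$i\omega f=(Lf)'+p\Lambda Q+qQ'+h\quad\text{on }(-A,A). \tag{5}$$
*Then*
$$\|f\|_{\rm loc}^2\le\eta\big(\|f\|_{[A]}^2+|p|^2+|q|^2\big)+A\,\|h\|_{L^2(-A,A)}^2 . \tag{6}$$

*Proof.* Otherwise, for each integer $n\ge4$ there is a counterexample $(f_n,\omega_n,p_n,q_n,h_n)$ with $A=n$. Normalize it so that $\|f_n\|_{\rm loc}=1$. Then
$$\|f_n\|_{[n]}^2+|p_n|^2+|q_n|^2\le1/\eta,\qquad \|h_n\|^2_{L^2(-n,n)}\le1/n .$$
Note that $\zeta_n\to1$ locally uniformly. Along a subsequence, $p_n\to p$, $q_n\to q$, and $f_n\to f$ weakly in $H^1$ and strongly in $L^2$ on every bounded interval. The squared $H^1$ norm of $f$ on each such interval is at most $1/\eta$, so $f\in H^1(\mathbb R)$.

For every $\rho>0$,
$$\int_{|y|>\rho}|f_n|^2e^{-|y|}\le e^{-\rho/2}\|f_n\|_{[n]}^2\le e^{-\rho/2}/\eta .$$
Hence $\|f_n-f\|_{\rm loc}\to0$. It follows that $\|f\|_{\rm loc}=1$ and $f\perp\mathcal N$.

Choose $\chi\in C_c^\infty$ with $(f,\chi)\ne0$, and test the $n$-th equation against $\chi$. The right side converges, and $(f_n,\chi)\to(f,\chi)\neq0$. So $\omega_n$ converges to some $\omega\in\mathbb R$. Passing to the limit, $f$ satisfies (4) on $\mathbb R$. By Lemma 4, $f\in\mathcal N$, and so $f=0$. This contradicts $\|f\|_{\rm loc}=1$. ∎

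## 3. Proof of Theorem 2

In this section $C$ denotes absolute constants. In particular, they do not depend on $A$, $\delta$ or $u$. We take $\delta$ small, and use $\|\varepsilon\|_\infty\le\|\varepsilon\|_{H^1}\le\delta$.

### Step 1. The equation for $\varepsilon$

By (1) and (2), the function $\varepsilon\in C([0,S),H^1)$ satisfies, in the sense of distributions,
$$\varepsilon_s=(L\varepsilon)_y+a\Lambda Q+bQ'+N, \tag{7}$$
where
$$N=a\Lambda\varepsilon+b\varepsilon_y-\big(10Q^3\varepsilon^2+10Q^2\varepsilon^3+5Q\varepsilon^4+\varepsilon^5\big)_y .$$
Pair (7) with $\Lambda Q$ and with $Q'$, and move all derivatives onto these two functions. The left sides vanish by (3), and $(\Lambda Q,Q')=0$. This gives $|a|+|b|\le C\|\varepsilon\|_{\rm loc}+C\delta(|a|+|b|)$, and therefore
$$|a|+|b|\le C\|\varepsilon\|_{\rm loc}\le C\delta . \tag{8}$$
Consequently $|N|\le C\delta(1+|y|)(|\varepsilon|+|\varepsilon_y|)$ pointwise. Thus, for every $A\ge4$,
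$$\|N\|_{L^2(-A,A)}\le CA\delta\,\|\varepsilon\|_{[A]} . \tag{9}$$

Fix $0<S'<S$ and define the finite quantities
$$X=\int_0^{S'}\|\varepsilon\|_{\rm loc}^2\,ds,\qquad Y_A=\int_0^{S'}\big(\|\varepsilon\|_{[A]}^2+a^2+b^2\big)\,ds .$$
We bound each of them in terms of the other.

### Step 2. Kato's identity

We claim that there is an absolute constant $K\geq 1$ such that
$$Y_A\le KX+8A\delta^2\qquad\text{whenever }A\ge4\text{ and }A\delta\le1. \tag{10}$$

Rewrite (7) as
$$\varepsilon_s=-\varepsilon_{yyy}+(1+b)\varepsilon_y-(\varepsilon^5)_y+a\Lambda\varepsilon+G,$$
where
$$G=a\Lambda Q+bQ'-\big((Q+\varepsilon)^5-Q^5-\varepsilon^5\big)_y .$$
Let $\varphi=A\tanh(y/A)$. Then
$$\varphi'=\zeta_A^2,\qquad \varphi'''\le 4A^{-2}\varphi'\le\tfrac14\varphi',\qquad |\varphi|\le\min(|y|,A).$$
Multiplying the equation by $2\varphi\varepsilon$ and integrating by parts gives
$$
\begin{aligned}
\frac d{ds}\int\varphi\varepsilon^2={}&-3\int\varphi'\varepsilon_y^2-\int\big((1+b)\varphi'-\varphi'''\big)\varepsilon^2+\frac53\int\varphi'\varepsilon^6\\
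&-a\int y\varphi'\varepsilon^2+2\int\varphi\varepsilon G .
\end{aligned}\tag{11}
$$

This identity is valid at $H^1$ regularity. Indeed, $\varepsilon_s+\varepsilon_{yyy}$ is continuous in $s$ with values in $L^2$ of any bounded interval. For a weight in $C_c^\infty$, the time-integrated form of (11) therefore follows by mollifying in $y$. Apply it to the weights $\varphi_n=\varphi\,\chi(\cdot/n)$, where $\chi\in C_c^\infty$ equals $1$ near $0$. The functions $\varphi_n$, $\varphi_n'$, $y\varphi_n'$ and $\varphi_n'''$ are bounded uniformly in $n$ and converge pointwise, so dominated convergence gives (11).

By (8), for small $\delta$ the first three terms on the right of (11) sum to at most $-\frac12\|\varepsilon\|_{[A]}^2$.

For the fourth term, we use $|y|\zeta_A\le A$, (8) and $A\delta\le1$:
$$\Big|a\int y\varphi'\varepsilon^2\Big|\le|a|\,A\,\|\varepsilon\|_2\,\|\zeta_A\varepsilon\|_2\le C\|\varepsilon\|_{\rm loc}\|\varepsilon\|_{[A]} .$$

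For the last term, note that
$$|G|\le Ce^{-|y|}\big((1+|y|)(|a|+|b|)+|\varepsilon|+|\varepsilon_y|\big).$$
Using $|\varphi|\le|y|$, $\zeta_A\ge e^{-|y|/4}$ and (8), we get
$$\Big|\int\varphi\varepsilon G\Big|\le\|\varepsilon\|_{\rm loc}\,\big\|ye^{|y|/2}G\big\|_2\le C\|\varepsilon\|_{\rm loc}\|\varepsilon\|_{[A]} .$$

By Young's inequality,
$$\frac d{ds}\int\varphi\varepsilon^2\le-\frac14\|\varepsilon\|_{[A]}^2+C\|\varepsilon\|_{\rm loc}^2 .$$
Integrate over $[0,S']$, and use $|\int\varphi\varepsilon^2|\le A\delta^2$ and (8). This proves (10).

### Step 3. Fourier transform in time

Fix the number $A$ given by Lemma 5 for $\eta=1/(4K)$.

Choose $\theta\in C_c^\infty(0,S')$ with $0\le\theta\le1$, $|\theta'|\le2$, and $\theta=1$ on $[1,S'-1]$. If $S'\le2$, take $\theta=0$ instead. In both cases
$$X\le2\delta^2+\int\|\theta\varepsilon\|_{\rm loc}^2\,ds,\qquad \int(\theta')^2\,ds\le8 .$$

Write $\widehat F(\omega)=(2\pi)^{-1/2}\int e^{-i\omega s}F(s)\,ds$, and set
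$$f=\widehat{\theta\varepsilon},\qquad p=\widehat{\theta a},\qquad q=\widehat{\theta b},\qquad h=\widehat{\theta N}+\widehat{\theta'\varepsilon}.$$
These are transforms of continuous, compactly supported functions of $s$, with values in $H^1(\mathbb R)$, $\mathbb C$, $\mathbb C$ and $L^2(-A,A)$ respectively.

For each $\omega\in\mathbb R$ we have $f(\omega)\perp\mathcal N$ by (3), and (5) holds by (7). So (6) holds for each $\omega$. All the norms in (6) are Hilbert norms. Integrating in $\omega$ and applying Plancherel's theorem gives
$$\int\|\theta\varepsilon\|_{\rm loc}^2\,ds\le\frac{Y_A}{4K}+A\int\|\theta N+\theta'\varepsilon\|_{L^2(-A,A)}^2\,ds .$$
By (9), it follows that
$$X\le\Big(\frac1{4K}+CA^3\delta^2\Big)Y_A+CA\delta^2 . \tag{12}$$

Now choose $\delta_0$ so small that, besides the earlier smallness conditions, $A\delta_0\le1$ and $CA^3\delta_0^2\le1/(4K)$. Then (10) and (12) give
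$$Y_A\le\tfrac12Y_A+(CK+8)A\delta^2 .$$
Hence $Y_A\le2(CK+8)A\delta^2$, where $C$, $K$ and $A$ are absolute constants. Let $S'\uparrow S$ and recall that $\zeta_A^2\ge e^{-|y|/2}$. Theorem 2 follows. ∎

## 4. The standard decomposition

Let $\Gamma$ be the group of operators $gv=\lambda^{1/2}v(\lambda\cdot+\sigma)$, with coordinates $(\lambda,\sigma)\in(0,\infty)\times\mathbb R$. It acts unitarily on $L^2$ and continuously on $H^1$. Moreover $\|(gv)'\|_2=\lambda\|v'\|_2$ and $E(gv)=\lambda^2E(v)$.

For real $w\in H^1$ and $\alpha>0$, consider the condition
$$w\ne0,\qquad \|w\|_2^2\le\|Q\|_2^2+\alpha,\qquad E(w)\le\alpha\|w'\|_2^2 . \tag{13}$$

**Lemma 6.** *For every $\kappa>0$ there is $\alpha>0$ such that (13) implies $\|\pm gw-Q\|_{H^1}<\kappa$ for some $g\in\Gamma$ and some sign.*

*Proof.* Let $w_n$ satisfy (13) with $\alpha=1/n$. It suffices to show that a subsequence converges to $Q$ in $H^1$, up to sign and the action of $\Gamma$.

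Choose $v_n=g_nw_n$ with $\|v_n'\|_2=1$ and $|v_n(0)|=\|v_n\|_\infty$. Then $E(v_n)\le1/n$, so
$$3-\frac6n\le\int v_n^6\le|v_n(0)|^4\,\|v_n\|_2^2 .$$
A subsequence converges to some $v$, weakly in $H^1$ and locally uniformly. The last inequality shows that $v(0)\ne0$.

Put $r_n=v_n-v$. By weak convergence and the Brezis–Lieb lemma, which gives $\int v_n^6=\int v^6+\int r_n^6+o(1)$, we have
$$\|v\|_2^2+\|r_n\|_2^2\le\|Q\|_2^2+o(1),\qquad E(v)+E(r_n)\le o(1).$$
Since $v\neq0$, the first inequality and (F2) give $E(v)\ge0$ and $E(r_n)\ge c\|r_n'\|_2^2$ for large $n$, with $c>0$. The second inequality then gives $E(v)=0$ and $\|r_n'\|_2\to0$.

By (F2), $v=\pm gQ$ for some $g\in\Gamma$. The first inequality now gives $\|r_n\|_2\to0$. Thus $\pm g^{-1}v_n\to Q$ in $H^1$. ∎

**Lemma 7.** *For every $\delta>0$ there is $\alpha>0$ with the following property. Let $u\in C([t_0,T),H^1)$ solve the equation in (1), and suppose that every $u(t)$ satisfies (13). Then, after replacing $u$ by $-u$ if necessary, there are $C^1$ functions $\lambda>0$ and $\sigma$ for which (3) holds.*

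*Proof.* Define
$$F(w,g)=\big((gw,\Lambda Q),\,(gw,Q')\big).$$
Since $Q\perp\mathcal N$, the equation $F(w,g)=0$ means that $gw-Q\perp\mathcal N$. Moving $g$ onto the Schwartz functions $\Lambda Q$ and $Q'$ shows that $F$ is $C^1$ on $H^{-2}\times\Gamma$. Also
$$F(Q,\mathrm{id})=0,\qquad \partial_gF(Q,\mathrm{id})=\operatorname{diag}\big(\|\Lambda Q\|_2^2,\|Q'\|_2^2\big).$$

The implicit function theorem gives a ball $B=\{w\in L^2:\|w-Q\|_2<r\}$, a neighbourhood $U$ of $\mathrm{id}$, and a continuous map $\gamma:B\to U$ such that $\gamma(w)$ is the only zero of $F(w,\cdot)$ in $U$. After decreasing $r$, we may assume that $\partial_gF(w,\mathrm{id})$ is invertible for $w\in B$, and that
$$\|gQ-Q\|_2<2r\quad\Longrightarrow\quad g\in U .$$
The latter is possible because $gQ\ne Q$ for $g\ne\mathrm{id}$, and $gQ\rightharpoonup0$ in $L^2$ as $g$ leaves every compact subset of $\Gamma$.

We may assume $\delta<r$. By continuity, there is $0<\kappa<\min(r,\frac12\|Q\|_2)$ such that
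$$\|w-Q\|_{H^1}<\kappa\quad\Longrightarrow\quad\|\gamma(w)w-Q\|_{H^1}\le\delta.$$
Take $\alpha$ from Lemma 6.

*Existence.* The two sets $\{t:\inf_g\|\pm gu(t)-Q\|_2<\kappa\}$ are open in $[t_0,T)$ and cover it. They are disjoint, because $Q>0$ implies $\|g_1Q+g_2Q\|_2\ge\|Q\|_2>2\kappa$ for all $g_1,g_2\in\Gamma$. So one of them is empty.

After replacing $u$ by $-u$ if necessary, for each $t$ there is $g_0\in\Gamma$ with $\|g_0u(t)-Q\|_{H^1}<\kappa$. Then $g(t)=\gamma(g_0u(t))\,g_0$ satisfies
$$F(u(t),g(t))=0,\qquad \|g(t)u(t)-Q\|_{H^1}\le\delta.$$
This is (3).

*Uniqueness.* Suppose that $\tilde g\in\Gamma$ satisfies $F(u(t),\tilde g)=0$ and $\tilde gu(t)\in B$. Put $w=g(t)u(t)$ and $k=\tilde g\,g(t)^{-1}$. Then $w$ and $kw$ both lie in $B$, so $\|kQ-Q\|_2<2r$ and $k\in U$. Both $k$ and $\mathrm{id}$ are zeros of $F(w,\cdot)$ in $U$. Hence $\tilde g=g(t)$.

*Regularity.* By the equation, $u\in C^1([t_0,T),H^{-2})$. Fix $t_1$ and apply the implicit function theorem to $(t,k)\mapsto F(g(t_1)u(t),k)$ at $(t_1,\mathrm{id})$. This gives a $C^1$ curve of zeros $k(t)$ with $k(t_1)=\mathrm{id}$. By uniqueness, $g(t)=k(t)g(t_1)$ for $t$ near $t_1$. So the coordinates $\lambda(t),\sigma(t)$ of $g(t)$ are $C^1$. ∎

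## 5. Proofs of Theorem 1 and Corollary 3

Fix $\delta=\min(\delta_0,\frac12\|Q'\|_2,\|Q\|_2)$. Let $\alpha_0$ be the number given by Lemma 7 for this $\delta$.

**Proof of Theorem 1.** Let $u$ be a maximal solution on $[0,T)$ with $\int u_0^2<\int Q^2+\alpha_0$. We assume either that $u$ blows up at $T$ or, for use in Corollary 3, that $E(u_0)<0$.

In both cases, the conservation laws show that $u(t)$ satisfies (13) with $\alpha=\alpha_0$ on some interval $[t_0,T)$. After a possible change of sign, Lemma 7 gives (3), so Theorem 2 applies. Also,
$$\tfrac12\|Q'\|_2\le\lambda\|u_x\|_2=\|Q'+\varepsilon_y\|_2\le2\|Q'\|_2 . \tag{14}$$

We first check that $S=\infty$. Otherwise $\log\lambda$ would be bounded, by (8). Then $T=t_0+\int_0^S\lambda^3\,ds$ would be finite, and $\|u_x\|_2$ would be bounded by (14). This contradicts (F1).

Let $\chi\in C_c^\infty(\mathbb R)$ and $m(s)=(\varepsilon(s),\chi)$. By Theorem 2, $m\in L^2(0,\infty)$. By (7), (8) and (9), $m'$ is bounded. A square integrable Lipschitz function on $(0,\infty)$ tends to zero at infinity, so $m(s)\to0$. Since $\varepsilon$ is bounded in $H^1$, it follows that
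$$\varepsilon(t)\rightharpoonup0\quad\text{weakly in }H^1\text{ as }t\uparrow T. \tag{15}$$
Extending $\lambda$ and $\sigma$ by constants to $[0,t_0]$ completes the proof. ∎

**Proof of Corollary 3.** In both parts the preceding proof applies; in (a) this is because $u$ blows up, by (F1). Since $\|u_x\|_2$ is continuous and positive on $[0,t_0]$, it suffices to bound the integrals over $[t_0,T)$.

(a) Let $\ell=\lambda^{3/2}$. By (14), $\ell(t)\to0$ as $t\uparrow T$. Since $a=\lambda^2\lambda_t$ and $ds=\lambda^{-3}dt$, Theorem 2 gives
$$\int_{t_0}^T\ell_t^2\,dt=\frac94\int_0^\infty a^2\,ds<\infty .$$
The Cauchy–Schwarz inequality gives
$$\frac{\lambda^3(t)}{T-t}\le\int_t^T\ell_t^2\,dt'\longrightarrow0\quad\text{as }t\uparrow T,$$
and Hardy's inequality gives
$$\int_{t_0}^T\frac{\lambda^3(t)}{(T-t)^2}\,dt\le4\int_{t_0}^T\ell_t^2\,dt<\infty .$$
By (14), these are the two assertions.

(b) Expanding the energy, and using $E(Q)=0$ and $\int Q'\varepsilon_y=-\int Q''\varepsilon$, we get
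$$|E(Q+\varepsilon)-E(\varepsilon)|\le C\int Q|\varepsilon|\le C\|\varepsilon\|_{\rm loc}.$$
Now $E(Q+\varepsilon)=\lambda^2E(u_0)<0$, while $E(\varepsilon)\ge0$ by (F2). Hence
$$\lambda^2|E(u_0)|\le C\|\varepsilon\|_{\rm loc}.$$
The right side tends to zero by (15) and Rellich's theorem. So $\lambda\to0$, and $u$ blows up by (14). Finally, Theorem 2 gives
$$\int_{t_0}^T\lambda\,dt=\int_0^\infty\lambda^4\,ds\le\frac{C}{E(u_0)^2}\int_0^\infty\|\varepsilon\|_{\rm loc}^2\,ds<\infty .$$
By (14), this is the stated bound. ∎
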